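\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}
\title{A dense family of analytically solvable time dependent
Jaynes Cummings Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Treating the square root of the photon number as a spectral parameter, we
construct pulses with arbitrarily many free parameters for which the detuned
Jaynes-Cummings Model (JCM) is solved by hypergeometric functions for all
photon numbers at once. In a linear medium, at any fixed nonzero detuning,
these pulses are shown to be dense among all nonnegative pulses. In a Kerr
medium the pulses are phase modulated, and are dense on every finite time
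interval. There we also find elementary pulses that cause no net transition
for any photon number, and give prescribed phases to any finite set of number
states. It is shown that no nowhere vanishing pulse of finite area is
transparent in a linear medium.
\end{abstract}
\maketitle

\section{Introduction}
The Jaynes Cummings Model (JCM) \cite{JC,LM} describes a two level atom coupled
to one quantised field mode. Its coupling depends on time when the atom crosses
a cavity or the interaction is switched. At resonance in a linear medium any
real time dependence can be integrated, and much analytical work still deals
with this case \cite{TCV}. Off resonance one meets infinitely many two level
problems, one for each photon number, and a single pulse has to make all of
them solvable.

Dasgupta \cite{D} showed that the hyperbolic secant of Rosen and Zener
\cite{RZ} is such a pulse; see also \cite{LS}. So are the asymmetric pulses of
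Bambini and Berman \cite{BB}. The widest catalogue at constant detuning known
to us comes from the thirty five classes of Ishkhanyan {\em et al} \cite{ISI},
which have five parameters each and require Heun functions. Reverse engineering
\cite{BD} supplies a free function, but it solves the problem at one coupling
strength, and hence for one photon number.

In this paper we remove the bound on the number of parameters while keeping
hypergeometric solutions, and prove that the resulting pulses approximate every
pulse. Our tool is the Darboux transformation. The closest earlier work is that
of Bagrov {\em et al} \cite{BBGS}, who used it to find three classes of time
dependent detunings that are solvable for all values of a constant coupling. It
has also been applied to the stationary JCM \cite{SN}. The Darboux matrix used
below, its solitons and its action on scattering data are standard for the
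Kaup-Newell spectral problem \cite{KN,I,PSS}, and soliton pulses are familiar
in magnetic resonance \cite{RM}. We rederive what we need of these. What we
believe to be new is the constant detuning family, the two density results, the
identification of the Kerr JCM with the Kaup-Newell problem, and the
conclusions about transparency for a quantised field.

The plan is the following. Section II fixes the class of models and section III
derives the transformation. The pulses are defined in section IV, and their
evolution operators are given in section V. Section VI proves density (Results
1 and 2). Section VII treats the atomic inversion and transparency (Results 3
and 4). The limits of the method are noted in section VIII.

\section{The class of models}
We use the generalised JCM of \cite{YRZ,D},
\be
H=r(A_0)+s(A_0)\sigma_3+\lambda(t)A_-\sigma_++\lambda(t)^*A_+\sigma_-,
\ee
where $A_+=A_-^\dagger$, $[A_0,A_\pm]=\pm mA_\pm$ and $A_+A_-=\chi(A_0)$. Apart
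from uncoupled states, which only acquire phases, the dynamics splits into
sectors spanned by $\ket{n,\up}$ and $\ket{n+m,\down}$. We label them by
$\Delta=n+m$. In each sector the coupling is multiplied by
$g=\sqrt{\chi(\Delta)}$, and half the level splitting is
\be
\delta(\Delta)=\tfrac12\left[r(\Delta-m)-r(\Delta)+s(\Delta-m)+s(\Delta)\right].
\ee
We consider the models with
\be
\delta(\Delta)=\delta-\kappa\,\chi(\Delta)\label{class}
\ee
for real constants $\delta$ and $\kappa$. In a linear medium, $r=\omega A_0$
and $s=\omega_0/2$, this holds with $\kappa=0$ and
$\delta=(\omega_0-m\omega)/2$ for every $\chi$. Multiphoton, intensity
dependent and deformed couplings are thus included. It also holds for the
one-photon JCM in a Kerr medium, where $\chi(n)=n$,
$r(n)=\omega n+\kappa(n^2-n)$ and $\delta=(\omega_0-\omega)/2+\kappa$.

Dropping a multiple of the identity, the sector Hamiltonian is
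\be
H(t,g)=\left(h(t)-\kappa g^2\right)\sigma_3+gV(t),\qquad
V=\begin{pmatrix}0&\lambda\\ \lambda^*&0\end{pmatrix},\label{H}
\ee
with $h(t)=\delta$. In intermediate steps we allow $h$ to be any continuous
real function. The coupling is always continuous. The sector enters (\ref{H})
only through $g$, which we now regard as a complex variable. For $\kappa\ne0$,
absorbing $h$ into the phase of $\lambda$ turns the Schr\"odinger equation of
(\ref{H}) into the Kaup-Newell problem with spectral parameter $g$.

The evolution operator $U(t,t';g)$ is entire in $g$, has determinant one, and
is unitary for real $g$. For $\kappa=0$ the anti-Hermitian part of $H$ has norm
$|\lambda\im g|$, so that
\be
\|U(t,t';g)\|\le\exp\left|\im g\int_{t'}^t|\lambda|\right|.\label{growth}
\ee
For integrable $\lambda$ we define the scattering matrix
\be
S(g)=\lim_{t\to\infty,\ t'\to-\infty}
e^{i\Phi(t)\sigma_3}\,U(t,t';g)\,e^{-i\Phi(t')\sigma_3},\qquad
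\Phi(t)=\int_0^t(h-\kappa g^2).
\ee
It exists for real $g$. For $\kappa=0$ it exists for all $g$, and is entire of
exponential type by (\ref{growth}).

\section{The underlying transformation}
Take a number $k$ with $\re k>0$, and a nonzero solution
$\phi=(\phi_1,\phi_2)^T$ of $i\dot\phi=H(t,k)\phi$. Put
\be
W=k|\phi_1|^2+k^*|\phi_2|^2,\qquad
\vartheta=\arg W=\arctan\left(\frac{\im k}{\re k}\,
\frac{|\phi_1|^2-|\phi_2|^2}{|\phi_1|^2+|\phi_2|^2}\right).\label{theta}
\ee
Since $\re W=|\phi|^2\re k>0$, the matrix
\be
D[\phi]=\begin{pmatrix}g^2-u&vg\\-v^*g&g^2-u^*\end{pmatrix},\qquad
u=|k|^2\frac{W}{W^*},\qquad
v=-(k^2-k^{*2})\frac{\phi_1\phi_2^*}{W^*}\label{D}
\ee
is regular at all times. For real $k$ it equals $(g^2-k^2)I$ and has no effect,
so let $\im k\neq0$. The identities
\be
k^2-u=k(k^2-k^{*2})\frac{|\phi_2|^2}{W^*},\qquad
k^2-u^*=k(k^2-k^{*2})\frac{|\phi_1|^2}{W}
\ee
show that $D\phi=0$ at $g=k$. Now $\det D$ is a monic real quadratic in $g^2$.
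It must therefore be $(g^2-k^2)(g^2-k^{*2})$, which is independent of time.

If $\psi$ solves the Schr\"odinger equation of $H$, then $D\psi$ solves that of
\be
\tilde H=(i\dot D+DH)D^{-1}.
\ee
We show that $\tilde H$ is again of the form (\ref{H}). Differentiating
$D\phi=0$ gives $(i\dot D+DH)\phi=0$ at $g=k$. At this simple zero of $\det D$,
both columns of the adjugate of $D$ are multiples of $\phi$. Hence $\tilde H$
has no pole at $k$. The symmetries
\be
M(g)=\sigma_3M(-g)\sigma_3=\sigma_2M(g^*)^*\sigma_2,\label{sym}
\ee
where the star conjugates each entry, hold for $M=D$ and $M=-iH$, and so for
$M=-i\tilde H$. They exclude poles at $-k$ and $\pm k^*$. Thus $\tilde H$ is a
polynomial in $g$.

For large $g$ we have $D=g^2[I+R/g+O(g^{-2})]$ with $R=v\sigma_+-v^*\sigma_-$.
Therefore $\tilde H=-\kappa g^2\sigma_3+g(V-\kappa[R,\sigma_3])+O(1)$. The
constant term is found at $g=0$, where $D=-|k|^2e^{2i\vartheta\sigma_3}$.
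Together these give (\ref{H}) with the same $\kappa$ and
\be
\tilde h=h-2\dot\vartheta,\qquad \tilde\lambda=\lambda+2\kappa v.\label{step1}
\ee
The matrix $\hat D=e^{-2i\vartheta\sigma_3}D$ moves the change of detuning into
the phase of the coupling, and leads instead to
\be
\hat h=h,\qquad\hat\lambda=e^{-4i\vartheta}(\lambda+2\kappa v).\label{step2}
\ee
Neither (\ref{step1}) nor (\ref{step2}) contains $g$. One transformation
therefore serves all the sectors.

\section{The time dependence}
We start from the model of \cite{D},
\be
h=\delta,\qquad\lambda(t)=\lambda_0\sech(t/2\tau),\label{seed}
\ee
and transform it $N$ times. The $j$th step uses a number $k_j$ and the solution
\be
\phi^{(j)}(t)=U_{j-1}(t,0;k_j)\,\xi_j,\label{phij}
\ee
where $U_{j-1}$ is the evolution operator after $j-1$ steps and $\xi_j$ is a
unit vector. The phase of $\xi_j$ is irrelevant, so each step brings four real
parameters.

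For $\kappa\neq0$ we use (\ref{step2}). This directly gives a complex pulse at
the constant detuning $\delta$. The choice $\lambda_0=0$ is allowed here.

For $\kappa=0$ we take $\lambda_0>0$ and $\delta\ne0$, and use (\ref{step1}).
The coupling is then unchanged. For real $\lambda$ the Schr\"odinger equation
gives $\partial_t|\phi_1|^2=2\lambda\im(k\phi_1^*\phi_2)$ and
$\partial_t|\phi_2|^2=2\lambda\im(k\phi_1\phi_2^*)$. Hence
$\dot W=2\lambda\im(k^2)\,\phi_1^*\phi_2$, and
\be
\tilde h-h=-4\lambda\im(k^2)\,\im\frac{\phi_1^*\phi_2}{W},\qquad
|\tilde h-h|\le4\lambda\,|\im k|.\label{dh}
\ee
After $N$ steps the detuning is $h_N=\delta-2\sum_j\dot\vartheta_j$. A change
of the time variable makes it constant again. Define
\be
T(t)=t+c-\frac2\delta\sum_{j=1}^N\vartheta_j(t),\qquad
\Lambda\big(T(t)\big)=\frac{\lambda_0\sech(t/2\tau)}{\dot T(t)},\label{pulse}
\ee
where $c$ fixes the origin of time. We call the parameters admissible if
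$\dot T=h_N/\delta$ is everywhere positive. By (\ref{dh}), a sufficient
condition is
\be
4\lambda_0\sum_j|\im k_j|<|\delta|.
\ee
For admissible parameters $\Lambda$ is positive and real analytic on the whole
line. It decays exponentially and has the same area as (\ref{seed}). Since
\be
h_N\sigma_3+g\lambda\sigma_1=\dot T\left(\delta\sigma_3+g\Lambda(T)\sigma_1\right),
\ee
the operator $U_N(t,t_0;g)$ is the evolution from $T(t_0)$ to $T(t)$ of the JCM
with real coupling $\Lambda$ and constant detuning $\delta$. As in
\cite{BB,ISI}, the pulse is given in parametric form.

\section{The analytical solution}
We first recall the solution for (\ref{seed}) \cite{RZ,D}. Let
\be
z=\frac{e^{t/\tau}}{1+e^{t/\tau}},\quad\alpha=2\lambda_0\tau g,\quad
\nu=2\tau(\delta-\kappa g^2),\quad\gamma_\pm=\tfrac12\pm i\nu .
\ee
The interaction picture amplitudes obey
$i\,dc_1/dz=\alpha z^{-\gamma_-}(1-z)^{-\gamma_+}c_2$, and the same equation
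with $c_1\leftrightarrow c_2$ and $\gamma_+\leftrightarrow\gamma_-$.
Eliminating either amplitude gives a hypergeometric equation. In terms of
\be
{\cal H}_\gamma={}_2F_1(\alpha,-\alpha;\gamma;z),\qquad
{\cal F}_\gamma=-\frac{i\alpha}{\gamma}\,z^\gamma\,
{}_2F_1(\gamma+\alpha,\gamma-\alpha;\gamma+1;z),
\ee
a fundamental matrix of determinant one is
\be
Y(t,g)=e^{-i(\delta-\kappa g^2)t\sigma_3}
\begin{pmatrix}{\cal H}_{\gamma_-}&{\cal F}_{\gamma_+}\\
{\cal F}_{\gamma_-}&{\cal H}_{\gamma_+}\end{pmatrix}.\label{Y}
\ee
The scattering matrix $S_0(g)$ is the second factor at $z=1$, where
\be
{\cal H}_{\gamma_\pm}=\frac{\Gamma(\gamma_\pm)^2}
{\Gamma(\gamma_\pm+\alpha)\Gamma(\gamma_\pm-\alpha)},\qquad
{\cal F}_{\gamma_\pm}=-i\,\frac{\sin\pi\alpha}{\cosh\pi\nu}.\label{S0}
\ee

Write ${\cal D}(t,g)=D[\phi^{(N)}]\cdots D[\phi^{(1)}]$, with $\hat D$ in place
of $D$ when $\kappa\ne0$. By section III,
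\be
U_N(t,t_0;g)={\cal D}(t,g)\,Y(t,g)\,Y(t_0,g)^{-1}\,{\cal D}(t_0,g)^{-1}.
\label{U}
\ee
Setting $g=\sqrt{\chi(\Delta)}$ gives the evolution of every state between any
two times. For every $N$, the dependence on the photon number is that of
(\ref{Y}) combined with rational functions of $g$.

The same formula at $g=k_{N+1}$ supplies (\ref{phij}) for the next step, so no
integration is ever needed. As $U_N$ is entire in $g$, any apparent singularity
of (\ref{U}) at a complex $g$, such as a repeated $k_j$, is removed by taking
the limit.

For $\kappa=0$ the scattering matrix of $\Lambda$ follows as well. Take $c=0$,
and let $T_j$ be the function $T$ after $j$ steps. From (\ref{D}),
\be
e^{i\delta T_j\sigma_3}D[\phi^{(j)}]\,e^{-i\delta T_{j-1}\sigma_3}
=\hat D\big[e^{i\delta T_{j-1}\sigma_3}\phi^{(j)}\big].
\ee
The vector in the last bracket has a nonzero limit $\xi_j^-$ as $t\to-\infty$,
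which may be prescribed instead of $\xi_j$. Passing to the limits $t\to\infty$
and $t_0\to-\infty$, we find that the scattering matrix $S_N$ of $\Lambda$ is
given by the recursion
\be
S_j(g)=\hat D\big[S_{j-1}(k_j)\xi_j^-\big]\;S_{j-1}(g)\;
\hat D\big[\xi_j^-\big]^{-1}.\label{SN}
\ee
It involves only gamma functions and elementary ones.

\section{Density of the solvable pulses}
We now show that the construction reaches every pulse shape. A step with nearly
real $k$ moves the model along a bilinear expression in $\phi$, and these
expressions turn out to span all directions. The idea of such completeness goes
back to Kaup \cite{K}. For finite gap potentials, a different class, density is
proved in \cite{GK}. We use neither result.

\subsection{A criterion for density}
Let $X$ be a real Banach space. Consider steps
$f\mapsto f+\epsilon\,G(f,\epsilon)$, where $\epsilon$ is real and $G$ belongs
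to a family of continuous maps $X\times\mathbb R\to X$. We claim that {\em if
the vectors $G(f,0)$ span a dense subspace for every $f$, then the points
reached from any given point in finitely many steps are dense in $X$.}

Let $\cal C$ be the closure of the set of points reached. By continuity each
step maps $\cal C$ into itself. Take $f\in\cal C$ and a finite sum
$w=\sum c_jG_j(f,0)$. Composing the steps with parameters $c_j\epsilon$ gives
points $f_\epsilon=f+\epsilon w+o(\epsilon)$ of $\cal C$.

Now fix $f_*\in X$. The function $\|f-f_*\|$ is continuous and bounded below on
the complete metric space $\cal C$. Ekeland's variational principle \cite{E}
therefore provides an $f\in\cal C$ with
\be
\|f'-f_*\|\ge\|f-f_*\|-\tfrac12\|f'-f\|\quad\text{for all }f'\in{\cal C}.
\label{eke}
\ee
Suppose that $\rho=\|f-f_*\|>0$, and choose $w$ with
$\|w-(f_*-f)\|\le\rho/4$. Put $f'=f_\epsilon$ with small $\epsilon>0$. The left
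side of (\ref{eke}) is at most $\rho-\frac34\epsilon\rho+o(\epsilon)$. The
right side is at least $\rho-\frac58\epsilon\rho+o(\epsilon)$. This is
impossible, so $f_*\in\cal C$.

\subsection{An auxiliary statement}
Let $\kappa=0$, let $\lambda$ be positive and integrable, and let $h$ be any
continuous real function. Denote by $\ell(t)$ the smaller of the areas
$\int_{-\infty}^t\lambda$ and $\int_t^\infty\lambda$. Let $\mu$ be a finite
real measure on the line. Suppose that a traceless matrix $Z(t,g)$, right
continuous in $t$ and entire in $g$, satisfies
\be
dZ=-i[H,Z]\,dt+\sigma_2\,d\mu,\qquad
\|Z(t,g)\|\le Ce^{2\ell(t)|\im g|}.\label{Z}
\ee
We claim that {\em $Z$ is a multiple of $\sigma_1$, independent of $t$ and $g$.}

Write $Z=\sum z_j\sigma_j$ and $z_\pm=z_2\pm iz_3$. Then
\be
dz_1=-h(z_++z_-)\,dt,\qquad
dz_\pm=(\pm2ig\lambda z_\pm+2hz_1)\,dt+d\mu.\label{z}
\ee
Fix a time $t$ and $\varepsilon>0$. Choose a compact interval $J$ containing
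$t$, with $\ell\le\varepsilon$ at both ends. Let $g=iy$ with $y$ real. Let $B$
be the total variation of $\mu$ plus the largest value of $|z_1|,|z_\pm|$ at
the ends of $J$. By (\ref{Z}), $B=O(e^{2\varepsilon|y|})$. Put
\be
Q=\max_J\frac{|h|}{\lambda},\qquad L=\int_J|h|,\qquad b=\sup_J|z_1|.
\ee
One of $z_\pm$ is damped forward in time and the other backward, both at the
rate $2|y|\lambda$. Integrating each in its damped direction gives
$|z_\pm|\le B+bQ/|y|$ on $J$. The first of equations (\ref{z}) then gives
\be
b\le B+2L\left(B+bQ/|y|\right).
\ee
For $|y|>4LQ$ this implies $b\le2(1+2L)B$. Hence
$Z(t,iy)=O(e^{2\varepsilon|y|})$.

The function $e^{2i\varepsilon g}Z(t,g)$ is of exponential type, and is bounded
on the real axis and on the positive imaginary axis. By the
Phragm\'en-Lindel\"of theorem it is bounded in both upper quadrants. It is then
bounded in the upper half plane by its bound $C$ on the real axis. Letting
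$\varepsilon\to0$ gives $\|Z\|\le C$ there. The lower half plane is treated in
the same way. By Liouville's theorem $Z$ does not depend on $g$. The terms
linear in $g$ in (\ref{z}) now force $z_\pm=0$, and so $z_1$ is constant, as
claimed.

\subsection{The linear medium}
Let $X$ be the space of real, continuous, integrable functions that vanish at
infinity, with the norm $\|f\|_1+\|f\|_\infty$. Keep the coupling (\ref{seed})
and write $h=\delta+f$ with $f\in X$. Take $k=g+i\epsilon$ with $g>0$, and a
unit vector $\phi(0)=\xi$. By (\ref{dh}) the step is $f\mapsto f+\epsilon G$,
where
\be
G(f,\epsilon)=-8g\lambda\,\im\frac{\phi_1^*\phi_2}{W},\qquad
G(f,0)=-4\lambda\,\phi^\dagger\sigma_2\phi .
\ee
The solution $\phi$ depends continuously on $(f,\epsilon)$, uniformly on
bounded time intervals, and $|G|\le4\lambda$. So $G$ is continuous into $X$.

Suppose that a continuous linear functional on $X$ annihilates $G(f,0)$ for all
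$g>0$ and all $\xi$. Embedding $X$ in $L^1\oplus C_0$ and using the Hahn-Banach
theorem, we can represent it by the sum of a bounded density and a finite
measure. Multiplying this sum by $\lambda$ gives a finite measure $\mu$ with
\be
\int U(0,t';g)\,\sigma_2\,U(t',0;g)\,d\mu(t')=0
\ee
for $g>0$. By (\ref{growth}) the left side is entire, so it vanishes for all
$g$. Consequently
\be
Z(t,g)=\int_{t'\le t}U(t,t')\sigma_2U(t',t)\,d\mu(t')
=-\int_{t'>t}U(t,t')\sigma_2U(t',t)\,d\mu(t').
\ee
These two forms, together with (\ref{growth}), show that $Z$ obeys (\ref{Z}).
It is therefore constant. For real $g$ it tends to zero as $t\to-\infty$. Thus
$Z=0$ and $\mu=0$, and the functional vanishes because $\lambda>0$. So the
vectors $G(f,0)$ span a dense subspace. By the criterion, the solvable
modulations $h_N-\delta$ are dense in $X$.

It remains to pass to constant detuning. Let $\Lambda_*$ be continuous and
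positive, and proportional to $e^{-|t|/2\tau}$ in each of its two far tails.
Such pulses are dense among the nonnegative elements of $X$. Choose $\lambda_0$
so that (\ref{seed}) has the same area as $\Lambda_*$, and define $T_*$ by
\be
\int_{-\infty}^{T_*(t)}\Lambda_*=\int_{-\infty}^t\lambda .
\ee
Then $\dot T_*=\lambda/\Lambda_*(T_*)$ is positive. In the tails it equals
$2\tau\lambda/\ell=1+O(e^{-|t|/\tau})$. Hence $f_*=\delta\,(\dot T_*-1)$ lies
in $X$, and $\dot T_*$ is bounded away from zero.

Take a sequence of solvable modulations $f\to f_*$ in $X$. For each, fix $c$ in
(\ref{pulse}) by $T(0)=T_*(0)$. Then $T\to T_*$ and $\dot T\to\dot T_*$
uniformly. The parameters are therefore eventually admissible, and the inverse
functions $T^{-1}$ converge uniformly too. Since $\lambda/\dot T_*$ is
uniformly continuous, $\Lambda=(\lambda/\dot T)\circ T^{-1}$ tends uniformly to
$\Lambda_*$. It also converges in $L^1$, being bounded by a fixed multiple of
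$e^{-|t|/2\tau}$.

In the variable $t$ the two Hamiltonians differ by $(f-f_*)\sigma_3$, which
does not contain $g$. For real $g$ their evolution operators thus differ by at
most $\|f-f_*\|_1$. The phases $\delta T$ and $\delta T_*$ in the two
scattering matrices contribute at most as much again, so that
\be
\sup_{g\ \rm real}\|S(g)-S_*(g)\|\le2\|f-f_*\|_1 .
\ee
We have proved our main result.

\medskip
{\bf Result 1.} {\em Let $\kappa=0$, and fix $\delta\ne0$ and $\tau>0$. Every
nonnegative, continuous, integrable pulse that vanishes at infinity is the
limit, uniformly and in $L^1$, of positive analytic pulses (\ref{pulse}), each
solved in all sectors by (\ref{U}). If the pulse is positive, with tails
proportional to $e^{-|t|/2\tau}$, the approximants can be chosen so that the
scattering matrices converge uniformly in the photon number.}
\medskip

The last convergence is in operator norm on the whole state space, although the
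interaction is in general unbounded. For the other pulses, the evolution
operators in a sector differ by at most $g\|\Lambda-\Lambda_*\|_1$. The
evolution of every fixed state then converges uniformly in time.

\subsection{The Kerr medium}
Let $\kappa\ne0$. Now take for $X$ the continuous complex functions on a
compact interval containing $t=0$, regarded as a real space with the supremum
norm. For $k=g+i\epsilon$ and a unit vector $\phi(0)=\xi$, the step
(\ref{step2}) is $\lambda\mapsto\lambda+\epsilon G(\lambda,\epsilon)$. By
(\ref{theta}) and (\ref{D}), $G$ is continuous and
\be
G(\lambda,0)=-\frac{4i}{g}\left(\lambda\,\phi^\dagger\sigma_3\phi
+2\kappa g\,\phi_1\phi_2^*\right).
\ee
Any continuous functional on $X$ has the form $w\mapsto\re\int iw\,d\mu$ with a
complex measure $\mu$. Suppose that it annihilates all the $G(\lambda,0)$, and
set
\be
d\Sigma=\sigma_3\re(\lambda\,d\mu)+\kappa g\,(\sigma_-d\mu+\sigma_+d\mu^*),\qquad
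Z(t,g)=\int_{t'\le t}U(t,t')\,d\Sigma(t')\,U(t',t).
\ee
Extend $\lambda$ continuously to a slightly larger interval $J=[t_-,t_+]$. The
supposition says that $Z$ vanishes at both ends of $J$ for $g>0$, and hence for
all $g$. Write $Z=x_3\sigma_3+x_+\sigma_++x_-\sigma_-$ and
$E=\delta-\kappa g^2$. Then
\begin{align}
dx_+&=(-2iEx_++2ig\lambda x_3)\,dt+\kappa g\,d\mu^*,\nonumber\\
dx_-&=(2iEx_--2ig\lambda^*x_3)\,dt+\kappa g\,d\mu,\label{x}\\
dx_3&=ig(\lambda^*x_+-\lambda x_-)\,dt+\re(\lambda\,d\mu).\nonumber
\end{align}

Consider the eight rays $\arg g=\pi/8+j\pi/4$. On them $x_+$ and $x_-$ are
damped, in opposite directions of time, at the rate $\sqrt2\,|\kappa||g|^2$.
Introduce the norm $\|x\|_K=\sup_Je^{-K(t-t_-)}|x(t)|$. Integrate $x_\pm$ in
their damped directions and $x_3$ forward. Once the damping rate exceeds $2K$,
this gives
\be
\|x_\pm\|_K\le\frac{C}{|g|}\|x_3\|_K+C|g|,\qquad
\|x_3\|_K\le\frac{C|g|}{K}\max_\pm\|x_\pm\|_K+C,
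\ee
with $C$ independent of $K$ and $g$. The choice $K=2C^2$ shows that
$Z=O(|g|^2)$ on the rays. But $Z$ is entire of order at most two, and
neighbouring rays enclose an angle smaller than $\pi/2$. By the
Phragm\'en-Lindel\"of theorem the bound holds in the whole plane, so $Z$ is a
polynomial of degree at most two. The first symmetry in (\ref{sym}), which $U$
and $d\Sigma$ share, then gives $x_3=p_0+p_2g^2$ and $x_\pm=q_\pm g$.

We now compare powers of $g$ in (\ref{x}). The cubic terms give
$\kappa q_+=-\lambda p_2$ and $\kappa q_-=-\lambda^*p_2$. The quadratic terms
then give $dp_2=0$, so that $p_2=q_\pm=0$. The linear terms give
$\kappa\,d\mu=2i\lambda^*p_0\,dt$. Finally $dp_0=\re(\lambda\,d\mu)$. This
shows first that $p_0$ is real, and then that $dp_0=0$. Thus $p_0=0$ and
$\mu=0$, and the criterion applies.

\medskip
{\bf Result 2.} {\em Let $\kappa\ne0$, and fix $\delta$, $\tau>0$ and
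$\lambda_0\ge0$. On any compact time interval, every continuous complex
coupling is a uniform limit of pulses obtained from (\ref{seed}) by the steps
(\ref{step2}), each solved in all sectors by (\ref{U}).}
\medskip

For $\lambda_0=0$ the matrix $Y$ is a diagonal exponential. These pulses and
their evolution operators are then elementary functions.

\section{Atomic inversion and transparency}
For an initially excited atom and a photon distribution $w_n$, the inversion is
\be
\langle\sigma_3\rangle=\sum_nw_n\left[1-2P\big(\sqrt{\chi(n+m)}\big)\right].
\ee
Here $P=|(U_N)_{21}|^2$ at finite times, and $P=|S_{21}|^2$ for the complete
pulse. As an example, take a linear medium with $N=1$ and $\xi^-_1=(1,0)^T$.
Then (\ref{SN}) gives
\be
P(g)=\frac{\left|(g^2-u^*)\,{\cal F}_{\gamma_-}
-v^*g\,{\cal H}_{\gamma_-}\right|^2}{|g^2-k^2|^2},
\ee
with the values (\ref{S0}), and with $u,v$ formed from the first column of
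$S_0(k)$. For real $k$ this is the Rosen-Zener probability.

It was suggested in \cite{D} that the sech coupling might be used to study self
induced transparency \cite{MH} with a quantised field. Let us call a coupling
pulse transparent if $P$ vanishes in every sector after the pulse. Whether such
pulses exist depends on the medium.

Consider first $\kappa=0$ and a positive integrable $\lambda$. Suppose that
$S_{21}(g)$ vanishes identically. By unitarity on the real axis, $S$ is
diagonal for all $g$. The matrix $U(t,t')\sigma_3U(t',t)$ then has the same
limit $Z(t,g)$ for $t'\to-\infty$ and for $t'\to\infty$. By (\ref{growth}),
this limit obeys (\ref{Z}) with $\mu=0$, and so it is a multiple of $\sigma_1$.
But $Z(t,0)=\sigma_3$, a contradiction. Hence $S_{21}$ is a nonzero entire
function of exponential type. By Jensen's formula it has $O(\rho)$ zeros in the
disc $|g|\le\rho$. A smooth phase of $\lambda$ can be absorbed into $h$, so we
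obtain the following.

\medskip
{\bf Result 3.} {\em In the one-photon JCM in a linear medium, let the coupling
be integrable and nowhere zero, with a continuously differentiable phase. Then,
for any continuous detuning, $P$ vanishes in at most $O(\sqrt M)$ of the first
$M$ sectors. In particular the pulse is not transparent.}
\medskip

The order $\sqrt M$ is attained by (\ref{seed}) with $2\lambda_0\tau=1$, where
$P$ vanishes when $\Delta$ is a perfect square.

Now let $\kappa\neq0$ and let $\lambda$ be integrable. The replacement
$(k,\phi)\to(k^*,\sigma_2\phi^*)$ leaves $D$ unchanged, so we may assume
$\eta=\kappa\im k^2>0$. Define $\Theta\in[0,\pi]$ by
$\tan(\Theta/2)=|\phi_2/\phi_1|$. The Schr\"odinger equation gives, almost
everywhere,
\be
|\dot\Theta-2\eta\sin\Theta|\le2|k\lambda|,\qquad
\left|\frac{d}{dt}\ln|\phi|+\eta\cos\Theta\right|\le|k\lambda|.\label{Th}
\ee
As $\Theta$ is bounded and $\sin\Theta\ge0$, the first inequality shows that
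$\sin\Theta$ is integrable, and then so is $\dot\Theta$. Thus $\Theta$ tends to
$0$ or $\pi$ at each end of the line. Since $|v|\le2|\im k|\sin\Theta$, the new
pulse (\ref{step2}) is integrable, and $\hat D$ has diagonal limits as
$t\to\pm\infty$. For real $g$ the matrix $\hat D/|g^2-k^2|$ is unitary. So a
step multiplies $S$ on each side by diagonal phases, and leaves $P$ unchanged.
Every pulse of Result 2 therefore has, over the whole time axis,
\be
P=\sin^2\pi\alpha\;\sech^2\pi\nu .
\ee
For $\lambda_0=0$ all of them are transparent.

We can also find the phases they leave behind. By the second inequality in
(\ref{Th}), a solution with $\Theta(\infty)=0$ decays as $t\to\infty$. Two
independent solutions cannot both do so, because $\det U=1$. The same applies
to $\Theta(-\infty)=\pi$. Hence, with the exception of at most two directions
of $\xi$, we have $\Theta(-\infty)=0$ and $\Theta(\infty)=\pi$. The entry
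$\hat D_{22}$ then runs from $-|k|^2(1-g^2/k^{*2})$ to $-|k|^2(1-g^2/k^2)$.
Choose each $\xi_j$ in this way. In the one-photon model $\ket{n,\down}$ has
$g^2=n$, so in the interaction picture
\be
\ket{n,\down}\longrightarrow{\cal B}(n)\ket{n,\down},\qquad
{\cal B}(n)=\prod_{j=1}^N\frac{1-n/k_j^2}{1-n/k_j^{*2}},\qquad n=0,1,2,\dots
\label{gate}
\ee
This is the general finite Blaschke product of the half plane
$\kappa\im n>0$ with ${\cal B}(0)=1$. Jones and Ruscheweyh \cite{JR} proved
that $M+1$ distinct points of the unit circle can be mapped to arbitrary points
of the circle by a Blaschke product with at most $M$ factors. A M\"obius map
carries this statement to the half plane and the points $0,1,\dots,M$.

\medskip
{\bf Result 4.} {\em In the one-photon JCM in a Kerr medium, at any constant
detuning, the elementary pulses generated from $\lambda_0=0$ are transparent.
Any prescribed phases on $\ket{1,\down},\dots,\ket{M,\down}$, relative to
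$\ket{0,\down}$, are produced exactly by one such pulse with $N\le M$.}
\medskip

This is an exact realisation of the number selective phase gate \cite{HVH}.
The atom returns to its ground state for every state of the field, including
those with more than $M$ photons. For $N=1$, $\xi\propto(1,1)^T$ and
$\beta=\arg k$, the pulse is the Kaup-Newell soliton
\be
\lambda(t)=-\frac{2i\eta}{|k|}\,
\frac{\cosh(2\eta t+i\beta)}{\cosh^2(2\eta t-i\beta)}\,
e^{-2i(\delta-\kappa\re k^2)t}.
\ee
For small $\beta$ it approaches the $2\pi$ sech pulse of \cite{MH}, tuned to
$g^2=\re k^2$. The dependence on $\beta$ is the correction that makes it
transparent in all sectors together.

\section{Conclusions}
The sech pulse is the first member of a family of exactly solvable Jaynes
Cummings models with arbitrarily many parameters. In a linear medium this
family comes arbitrarily close to every nonnegative pulse, at any fixed nonzero
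detuning. Step functions also approximate every pulse, but they need a new Rabi
frequency for each segment and each photon number. The present pulses are
analytic, and the single matrix (\ref{Y}) carries all the transcendental
dependence on the photon number. We have also seen that a Kerr term allows
transparency for all photon numbers, which nowhere vanishing pulses of finite
area cannot achieve without it.

The method has three limitations. Unlike (\ref{seed}), the new pulses depend on
the detuning for which they are built, and in a Kerr medium they are phase
modulated. Condition (\ref{class}) leaves out the multiphoton Kerr models.
Finally, the density proofs do not bound the number of steps needed for a given
accuracy. Such a bound, in terms of the smoothness of the pulse, would be a
natural next goal.

\end{document}
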